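\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage[hmarginratio=1:1,top=30mm]{geometry}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pol}{\mathbf{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}
\title{Joint convexity of Legendre-transformed electrostatic energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Legendre transform makes the free energy of an electrolyte convex in
the displacement $\D$. We determine when it is convex in $\D$ and in
the composition $\Psi$ of the solvent together. For any local,
isotropic law of the ions and the dielectric, this holds in every
container if and only if the energy density becomes convex on adding a
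multiple of $\dv(\Psi\D)$. The functional proposed by Pujos and Maggs
for a mixture with salt fails the test at every temperature. For a
mixture of Langevin dipoles with fixed charges of one sign, we restore
convexity by a restriction that leaves the equilibrium unchanged. Two
inequalities on the material constants then give a local, jointly
convex functional and a unique equilibrium, whatever the geometry and
however large the charge.
\end{abstract}

\section{Introduction}

Written in terms of the potential $\phi$, a mean-field electrostatic
free energy is concave. When it is coupled to a material field, the
equilibrium is a saddle point. Maggs \cite{maggs} showed that a
Legendre transform to the displacement $\D$ gives a local minimum
principle instead. Pujos and Maggs \cite{pm} applied the transform to a
binary solvent with salt and to a solvent of Langevin dipoles, and
described the outcome as convex in all its variables.

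The practical value of convexity is that a descent cannot be trapped in
a metastable state. This requires convexity in all the fields
\emph{together}. Later work has compared the numerical behaviour of the
dual functional with that of scalar alternatives \cite{stiff,jadhao},
made the duality rigorous for a given dielectric boundary
\cite{ciotti,huang}, and built convex functionals of the polarisation
for a single solvent \cite{dual,sprik}. The convexity proved there is in
the electrical variables, at a fixed composition or configuration of
the solvent. For mixtures, Onuki and collaborators found the conditions
for linear stability of a uniform state \cite{kitamura,araki,okamoto}.
These do not decide whether the strongly non-uniform state near a
charged wall is unique. We know of no earlier criterion for joint
convexity in this problem.

Recall that the transform of a convex function $h$ is
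$\tilde h(z)=\sup_x[zx-h(x)]$. It is always convex in $z$, but it need
not be jointly convex in $z$ and a parameter on which $h$ depends. The
simplest example shows both the difficulty and its cure. Take
$k_BT=e=1$, a constant permittivity $\epsilon$, uncharged walls, and a
fixed charge $\rho$ neutralised by counterions of concentration $c$,
which prefer one component of the solvent. The energy density is
\begin{equation}
 f(\Psi)+\frac\kappa2(\nabla\Psi)^2+\frac{\D^2}{2\epsilon}
 +c(\ln c-1)-a\Psi c,\qquad \dv\D=\rho-c .
\end{equation}
Its Hessian in $(\Psi,c)$ has determinant $f''/c-a^2$, which is negative
where the ions are dense. Now use Gauss' law in the last term and
integrate by parts. The same functional has the density
\begin{equation}
 f(\Psi)+\frac{\kappa-a^2\epsilon}{2}(\nabla\Psi)^2
 +\frac{(\D-a\epsilon\nabla\Psi)^2}{2\epsilon}+c(\ln c-1)-a\rho\Psi ,
\end{equation}
which is convex at all concentrations if $f''\ge0$ and
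$\kappa\ge a^2\epsilon$. Adding a divergence in order to expose
convexity is the translation method of Murat, Tartar, Lurie and Cherkaev
\cite{milton}. In general that method gives only sufficient conditions.

We first prove that here it is also necessary, and so obtain the exact
range of joint convexity of the functional of \cite{pm}. We then combine
the two models of that paper, the mixture and the Langevin dipoles.
Saturation of the dipoles turns out to allow a convex formulation under
conditions that involve neither the size of the fixed charge nor the
shape of the container.

\section{Joint convexity in a mixture with salt}

The fluid fills a container $\Omega$, a bounded Lipschitz domain in three
dimensions. There are bounded fixed charges, $\rho$ in the volume and
$\sigma$ on the walls. The composition is $\Psi\in H^1(\Omega)$, with
$0\le\Psi\le1$. As in \cite{pm,kitamura,yaakov}, the starting point is
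\begin{equation}
 S[\Psi,\phi]=\int\Big\{f(\Psi)+\frac\kappa2(\nabla\Psi)^2-w(\Psi,\E)
 -p(\Psi,\phi)+\rho\phi\Big\}+\oint\sigma\phi ,
 \label{eq:S}
\end{equation}
where $\E=-\nabla\phi$ and $\kappa>0$. The mixing energy $f$ includes the
chemical potential. It is continuous on $[0,1]$ and $C^2$ in the
interior. A linear dielectric has $w=\epsilon(\Psi)\E^2/2$. More
generally $w$ is smooth and isotropic, $w(\Psi,0)=0$, and the eigenvalues
of $w_{\E\E}$ lie between two positive constants. (Subscripts $\Psi$,
$\phi$, $\E$ denote derivatives.) The ions give
\begin{equation}
 p=c_++c_-,\qquad c_\pm=c_0\,e^{a_\pm\Psi\mp\phi} ,
\end{equation}
with solvation coefficients $a_\pm$. We write $a_\pm=s\pm t$ and
$n(\Psi)=c_0e^{s\Psi}$, so that $p=2n\cosh(\phi-t\Psi)$.

The transforms with respect to $\E$ and $\phi$ are
\begin{align}
 U(\Psi,\D)&=\sup_{\E}\,[\D\cdot\E-w],\\
 W(\Psi,q)&=\sup_\phi\,[-q\phi-p]=2n\,g(q/2n)-tq\Psi ,
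\end{align}
where $g(x)=x\operatorname{asinh}x-\sqrt{1+x^2}$. Here $q$ is the ionic
charge density. It fixes the concentrations through $c_+-c_-=q$ and
$c_+c_-=n^2$. The dual functional is
\begin{equation}
 F[\Psi,\D]=\int\Big\{\frac\kappa2(\nabla\Psi)^2+G(\Psi,\D,q)\Big\},
 \qquad G=f+U+W .
 \label{eq:F}
\end{equation}
Gauss' law gives $q=\dv\D-\rho$, and $\D\cdot\hat{\mathbf n}=-\sigma$ on
the walls. Precisely, a state has $\D\in L^2$, $q\in L^1$ and
\begin{equation}
 \int\{\D\cdot\nabla u+(\rho+q)u\}+\oint\sigma u=0
 \quad\text{for all bounded }u\in H^1(\Omega).
 \label{eq:gauss}
\end{equation}
For a linear dielectric with $t=0$ and no fixed charge,
eq.~(\ref{eq:F}) is the functional of \cite{pm}.

We shall need to confine $(\Psi,q)$ to a \emph{window} $K$, meaning a
closed convex subset of the strip $0\le\Psi\le1$ with non-empty interior.
We call $F$ \emph{universally convex on $K$} if, for every container and
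all fixed charges, it is convex on the states with $(\Psi,q)\in K$
almost everywhere. The following criterion does not depend on the form
of $G$, so it also covers other local laws, such as those for ions of
finite size.

\medskip\noindent\textbf{Result 1.}
\emph{Let $G$ be continuous and bounded below for $(\Psi,q)\in K$ and all
$\D$, $C^2$ in the interior, and invariant under rotations of $\D$. Then
$F$ is universally convex on $K$ if and only if there is a constant
$\lambda$ for which}
\begin{equation}
 G_\lambda=\frac\kappa2(\nabla\Psi)^2+G
 +\lambda\,(q\Psi+\D\cdot\nabla\Psi)
 \label{eq:Glambda}
\end{equation}
\emph{is a convex function of $(\Psi,\nabla\Psi,\D,q)$ for
$(\Psi,q)\in K$.}
\medskip

Sufficiency follows on putting $u=\Psi$ in eq.~(\ref{eq:gauss}). This
gives
\begin{equation}
 F=\int G_\lambda+\lambda\int\rho\Psi+\lambda\oint\sigma\Psi ,
 \label{eq:split}
\end{equation}
and the last two terms are linear. For the model (\ref{eq:S}), $G_\lambda$
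is what one obtains by transforming with respect to $\phi-\lambda\Psi$
in place of $\phi$.

\subsection*{Necessity of the criterion}

Let $Z=(\Psi,\D,q)$ be an interior point and let $v=(\eta,\bxi,\dd,b)$ be
a variation of $(\Psi,\nabla\Psi,\D,q)$. Denote by $Q_Z(v)$ the second
derivative of $G_0$ along $v$. That of $G_\lambda$ is $Q_Z(v)+2\lambda
N(v)$, with
\begin{equation}
 N(v)=\eta b+\dd\cdot\bxi .
\end{equation}
We shall show that universal convexity implies, for any two interior
points,
\begin{equation}
 \frac{Q_{Z_1}(v_1)}{N(v_1)}\ \ge\ \frac{Q_{Z_2}(v_2)}{N(v_2)}
 \qquad\text{whenever }N(v_1)>0>N(v_2).
 \label{eq:ratio}
\end{equation}
The result then follows as in the S-lemma of control theory
\cite{slemma}. Choose $-2\lambda$ between the supremum of the right side
and the infimum of the left side. Then $Q_Z+2\lambda N\ge0$ wherever
$N\ne0$, and hence everywhere by continuity.

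To prove eq.~(\ref{eq:ratio}) we build a tube which holds $Z_1$ in one
half and $Z_2$ in the other. By continuity and homogeneity we may assume
$\eta=1$ and $\dd\neq0$ for both variations. By isotropy we may rotate
each pair $(Z_i,v_i)$ so that $\dd=\alpha\,\mathbf e_x$ with $\alpha>0$.
Write $\bxi=(k,\bxi_\perp)$, so that $N=b+\alpha k$. Let $Z$, $\alpha$,
$k$, $\bxi_\perp$ and $b$ take their first values for $x<0$ and their
second values for $x>0$, and set
\begin{equation}
 \eta_0(x)=e^{kx},\qquad j(x)=e^{bx/\alpha},\qquad
 H(x)=\frac{j}{\alpha\eta_0}.
\end{equation}
With $\y$ the two transverse coordinates, the container is
$|x|<\ell$, $|\y|^2<r_0^2H(x)$. We vary the fields by
\begin{equation}
 \delta\Psi=\eta_0\,(1+\bxi_\perp\cdot\y),\qquad
 \delta\D=\Big(\frac jH,\ \frac{jH'}{2H^2}\,\y\Big),\qquad
 \delta q=\frac{j'}H .
 \label{eq:tube}
\end{equation}
For any function $j$, differentiation shows that $\dv\delta\D=\delta q$
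and that $\delta\D$ is tangent to the side wall.

Two adjustments make this construction admissible. First, in $|x|<\tau$
we interpolate smoothly between the two values of $Z$, of $\bxi_\perp$,
and of the prefactor $1/\alpha$ in $H$. The point $Z$ moves along a
straight segment, and so stays in the interior. The smooth fields $Z(x)$
form a state for the bounded charges $\rho=\dv\D-q$ and
$\sigma=-\D\cdot\hat{\mathbf n}$. Second, in eq.~(\ref{eq:tube}) we
multiply $j$ by a smooth cutoff which falls to zero over the last unit
of length at each end, leaving $H$ unchanged. The variation now
preserves eq.~(\ref{eq:gauss}). It is bounded, so a small multiple of it
stays in $K$. By hypothesis the second variation of $F$ is therefore
non-negative.

Divide this second variation by $\pi r_0^2$ and let $r_0\to0$. Outside
the adjusted regions,
$(\delta\Psi,\nabla\delta\Psi,\delta\D,\delta q)$ tends uniformly to
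$\eta_0v$. The integrand along the tube is thus
\begin{equation}
 H\eta_0^2\,Q_Z(v)=\alpha^{-1}e^{Nx/\alpha}\,Q_Z(v).
\end{equation}
It decays in both directions, because $N>0$ for $x<0$ and $N<0$ for
$x>0$. The central region contributes $O(\tau)$. In the end regions the
integrand is bounded by a constant times $H\eta_0^2$, which is
exponentially small in $\ell$. Letting $\tau\to0$ and $\ell\to\infty$ we
obtain
\begin{equation}
 \frac{Q_{Z_1}(v_1)}{N(v_1)}+\frac{Q_{Z_2}(v_2)}{|N(v_2)|}\ge0 .
\end{equation}
This is eq.~(\ref{eq:ratio}), and Result 1 is proved.

\subsection*{Linear dielectrics}

We now evaluate the criterion. Differentiating the relations
$\D=w_\E$ and $q=-p_\phi$ gives the second derivatives of the two
transforms along $v$:
\begin{align}
 U''&=-w_{\Psi\Psi}\eta^2+(\dd-w_{\Psi\E}\eta)\cdot w_{\E\E}^{-1}
 (\dd-w_{\Psi\E}\eta),\label{eq:Upp}\\
 W''&=-p_{\Psi\Psi}\eta^2+(b+p_{\Psi\phi}\eta)^2/p_{\phi\phi}.
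 \label{eq:Wpp}
\end{align}
Minimising $Q+2\lambda N$ over $\dd$ and $b$ leaves
\begin{equation}
 B_\lambda=(A_\lambda-w_{\Psi\Psi})\eta^2
 +2\lambda\eta\,w_{\Psi\E}\cdot\bxi
 +\bxi\cdot(\kappa-\lambda^2w_{\E\E})\bxi ,
 \label{eq:B}
\end{equation}
where
\begin{equation}
 A_\lambda=f''-(\partial_\Psi+\lambda\partial_\phi)^2p
 =f''-(a_+-\lambda)^2c_+-(a_-+\lambda)^2c_- .
 \label{eq:A}
\end{equation}
So $G_\lambda$ is convex exactly when $B_\lambda\ge0$ for all $\eta$,
$\bxi$ and $\E$, throughout the interior of $K$. For a linear dielectric,
\begin{equation}
 B_\lambda=A_\lambda\eta^2+\Big[(\kappa-\lambda^2\epsilon)\bxi^2
 +2\lambda\epsilon'\,\bxi\cdot(\eta\E)-\tfrac12\epsilon''(\eta\E)^2\Big].
\end{equation}
Since $\E$ is unrestricted, $\eta\E$ can be chosen independently of
$\eta\neq0$. The first term and the bracket must therefore each be
non-negative.

\medskip\noindent\textbf{Result 2.}
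\emph{For a linear dielectric, $F$ is universally convex on $K$ if and
only if there is a constant $\lambda$ such that, throughout the interior
of $K$,}
\begin{equation}
 A_\lambda\ge0,\qquad \kappa\ge\lambda^2\epsilon,\qquad
 \epsilon''\le0,\qquad
 -\epsilon''(\kappa-\lambda^2\epsilon)\ge2\lambda^2\epsilon'^2 .
 \label{eq:linear}
\end{equation}

If $q$ is unrestricted, either concentration can be arbitrarily large.
The first condition then requires $a_+=\lambda=-a_-$, that is $s=0$. The
case treated in \cite{pm}, $a_+=a_-\ne0$, is excluded for every $f$ and
every $\kappa$.

In that case convexity fails in \emph{every} container. Take a constant
$\Psi$ in $(0,1)$, with its equilibrium fields $\D_0$ and $q_0$, which are
locally bounded. Fix a smooth $\eta\not\equiv0$ of compact support, and a
cutoff $\theta$ equal to one on that support. For $T>0$ consider
\begin{equation}
 \D=\D_0+T\theta\,\tau\sin(x/\tau)\,\mathbf e_x,\qquad
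 \delta\Psi=\eta,\qquad
 \delta\D=sT\eta\,\tau\sin(x/\tau)\,\mathbf e_x .
\end{equation}
On the support of $\eta$ we have $q=q_0+T\cos(x/\tau)$ and
$\delta q-sq\eta=-sq_0\eta+O(\tau)$. With $t=0$, eq.~(\ref{eq:Wpp}) reads
$W''=-s^2p\,\eta^2+(\delta q-sq\eta)^2/p$, where $p\ge\max(|q|,2n)$. As
$\tau\to0$ the second variation of $F$ is thus at most
$C-(2/\pi)s^2T\int\eta^2$, with $C$ independent of $T$. This is negative
for large $T$. The functional of \cite{pm} is a valid minimum principle,
but it is not jointly convex.

\section{From dielectric saturation to a unique minimum}

The obstruction comes from large concentrations of ions. We cannot
simply forbid these, since counterions are dense near a strongly charged
wall. We shall instead bound the co-ions, which the wall repels, and use
$\lambda$ to remove the counterions from eq.~(\ref{eq:A}).

Fix $\Psi$. The functional $-S[\Psi,\cdot\,]$ is strictly convex and
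coercive, so it has a unique minimiser $\phi$. This is bounded, by
Stampacchia's truncation argument \cite{stamp}. The Euler equation says
that $\D=w_\E$ and $q=-p_\phi$ satisfy eq.~(\ref{eq:gauss}). Since $U$ and
$W$ are convex in $\D$ and $q$, any other state with the same $\Psi$
raises $F$ by at least $\int(\E\cdot\delta\D-\phi\,\delta q)$. This
integral vanishes, by eq.~(\ref{eq:gauss}) with $u=\phi$. The same choice
of $u$ shows that the values of $F$ and $S$ agree. We recover the known
duality \cite{maggs,ciotti},
\begin{equation}
 \FF[\Psi]:=\max_\phi S[\Psi,\phi]=\min_\D F[\Psi,\D].
 \label{eq:duality}
\end{equation}

Suppose now that $\rho,\sigma\ge0$. (For negative charges, exchange the
two species.) Let $\phi_0=\min(t,0)$ and put $u=\max(\phi_0-\phi,0)$ in
eq.~(\ref{eq:gauss}). Where $u>0$ we have $\phi<t\Psi$, so that $q>0$, and
also $\D\cdot\nabla u=\D\cdot\E\ge0$. No term is negative, and $qu$ is
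positive wherever $u$ is. Hence $u=0$ and $\phi\ge\phi_0$. The co-ions
therefore obey
\begin{equation}
 c_+\le m,\qquad
 m=\begin{cases} n(\Psi), & t=0,\\
 c_0\exp[\max(a_+,0)-\min(t,0)], & t\ne0 .\end{cases}
 \label{eq:m}
\end{equation}
Since $q=c_+-n^2/c_+$ increases with $c_+$, this says that $(\Psi,q)$ lies
in
\begin{equation}
 K_+=\{\,q\le m-n^2/m\,\}.
\end{equation}
For $t=0$ the condition is simply $q\le0$. For $t\neq0$, $m$ is constant
and $n^2$ is convex. In both cases $K_+$ is a window, and restricting $F$
to it does not change $\FF[\Psi]$ for any $\Psi$.

On $K_+$ the concentration $c_-$ is unbounded, while $c_+$ ranges over
$(0,m]$. So $A_\lambda\ge0$ forces
\begin{equation}
 \lambda=-a_-,\qquad A_\lambda=f''-4s^2c_+ .
 \label{eq:choice}
\end{equation}
For a constant permittivity, Result 2 now gives the conditions
$\kappa\ge a_-^2\epsilon$ and $f''\ge4s^2m$. But the usual mixing law has
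$\epsilon''=0$ and $\epsilon'\ne0$, and eq.~(\ref{eq:linear}) then allows
only $\lambda=0$. The reason is that the polarisations of the two
solvents differ by an amount which grows without limit with the field.
Real dipoles saturate.

We therefore give the pure solvents $i=A,B$ dipoles of moment $\mu_i$ and
number density $\nu_i$:
\begin{equation}
 w=\frac{\epsilon_0E^2}{2}+\Psi h_A(E)+(1-\Psi)h_B(E),\qquad
 h_i=\nu_i\ln\frac{\sinh\mu_iE}{\mu_iE}.
 \label{eq:langevin}
\end{equation}
Here the composition fixes the number of dipoles, whereas \cite{pm} fixes
their fugacity; the importance of this choice for saturation is
discussed in \cite{dual}. Let $L(x)=\coth x-1/x$. The polarisations
$P_i=\nu_i\mu_iL(\mu_iE)$ lie between $0$ and $P_s=\max_i\nu_i\mu_i$. In
weak fields we recover the usual mixing law,
\begin{equation}
 \epsilon(\Psi)=\epsilon_0+\tfrac13\big[\Psi\nu_A\mu_A^2
 +(1-\Psi)\nu_B\mu_B^2\big].
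\end{equation}

In eq.~(\ref{eq:B}) we now have $w_{\Psi\Psi}=0$. The vector
$\bDelta=w_{\Psi\E}$ lies along $\E$, with component $\Delta=P_A-P_B$. The
eigenvalues of $w_{\E\E}$ are $\epsilon_\parallel=\partial_E^2w$ along
$\E$ and $E^{-1}\partial_Ew$ across it. Both equal $\epsilon(\Psi)$ at
$E=0$. Both are smaller for $E>0$, since $L'(x)$ and $L(x)/x$ are then
less than $1/3$. Thus $B_\lambda\ge0$ for all $\E$ exactly when
$\kappa\ge\lambda^2\epsilon(\Psi)$ and
$A_\lambda(\kappa-\lambda^2\epsilon_\parallel)\ge\lambda^2\Delta^2$ for all
$E>0$. Inserting eq.~(\ref{eq:choice}) gives the following.

\medskip\noindent\textbf{Result 3.}
\emph{For the Langevin mixture, $F$ is universally convex on $K_+$ if and
only if, for $0<\Psi<1$,}
\begin{equation}
 \kappa\ge a_-^2\,\epsilon(\Psi),\qquad
 f''(\Psi)\ge4s^2m+\Lambda(\Psi),
 \label{eq:main}
\end{equation}
\emph{where}
\begin{equation}
 \Lambda=\sup_{E>0}\frac{a_-^2\Delta^2}{\kappa-a_-^2\epsilon_\parallel}
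 \ \le\ \frac{a_-^2P_s^2}{\kappa-a_-^2\epsilon(\Psi)} .
\end{equation}
\emph{For a constant permittivity the same holds with $\Lambda=0$.}
\medskip

As an example take $a_+=a_-=a>0$ and
$f=\nu[\Psi\ln\Psi+(1-\Psi)\ln(1-\Psi)+\chi\Psi(1-\Psi)]$. The single
linear constraint $\dv\D\le\rho$ makes $F$ jointly convex as soon as
\begin{equation}
 \kappa>a^2\epsilon_{\max},\qquad
 \nu(4-2\chi)\ge4a^2c_0e^{a}
 +\frac{a^2P_s^2}{\kappa-a^2\epsilon_{\max}} .
\end{equation}

The polarisation can be kept as an independent field, as in \cite{pm}.
Let $\tilde h(\Psi,\Pol)$ be the transform of $\Psi h_A+(1-\Psi)h_B$ with
respect to the field, defined on the convex set
$|\Pol|<\Psi\nu_A\mu_A+(1-\Psi)\nu_B\mu_B$. Then
\begin{equation}
 U=\min_{\Pol}\Big\{\frac{(\D-\Pol)^2}{2\epsilon_0}
 +\tilde h(\Psi,\Pol)\Big\}.
\end{equation}
At any $\Pol$, the second derivative of the braces is
\begin{equation}
 \frac{(\dd-\delta\Pol)^2}{\epsilon_0}
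 +(\delta\Pol-\bDelta\eta)\cdot(w_{\E\E}-\epsilon_0)^{-1}
 (\delta\Pol-\bDelta\eta),
\end{equation}
with $\bDelta$ and $w_{\E\E}$ evaluated at the field conjugate to $\Pol$.
Its minimum over $\delta\Pol$ is eq.~(\ref{eq:Upp}) at that field. So
eq.~(\ref{eq:main}) also makes the functional of $(\Psi,\D,\Pol)$ jointly
convex, without any linearisation of the dipoles.

\subsection*{Counting the equilibria}

By an equilibrium we mean a composition from which $\FF$ does not
decrease to first order in any admissible direction. Every solution
$(\Psi,\phi)$ of the mean-field equations gives one, because
$\FF\ge S[\,\cdot\,,\phi]$ with equality at $\Psi$. A global minimiser
always exists. Indeed $\FF\ge S[\,\cdot\,,0]$ is coercive in $H^1$, and
$\FF$ is weakly lower semicontinuous, being the supremum over bounded
$\phi$ of functionals with that property.

\medskip\noindent\textbf{Result 4.}
\emph{Suppose that eq.~(\ref{eq:main}) holds with $f''$ replaced by
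$f''-\gamma$, for some $\gamma>0$. Then for every container and all
$\rho,\sigma\ge0$ there is exactly one equilibrium $\Psi_*$. It is found
by minimising the local, jointly convex functional $F$ on $K_+$, and every
state satisfies}
\begin{equation}
 F[\Psi,\D]-\min F\ \ge\ \frac\gamma2\int(\Psi-\Psi_*)^2 .
 \label{eq:gap}
\end{equation}

To see this, apply Result 3 to $f-\gamma\Psi^2/2$. It shows that
$F-\frac\gamma2\int\Psi^2$ is jointly convex on $K_+$. Minimising a jointly
convex function over some of its variables leaves a convex function of
the rest. As the minimum over $\D$ lies in $K_+$, it follows that
$\FF-\frac\gamma2\int\Psi^2$ is convex. Hence any equilibrium $\Psi_*$
satisfies $\FF[\Psi]\ge\FF[\Psi_*]+\frac\gamma2\int(\Psi-\Psi_*)^2$. This
gives both uniqueness and eq.~(\ref{eq:gap}). The argument is unchanged
if we add a wall preference linear in $\Psi$, or fix $\int\Psi$.

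The same reasoning applies to charges of both signs in two cases. If
$s=0$, eq.~(\ref{eq:choice}) contains no concentration, and no window is
needed. Secondly, take the linear dielectric of \cite{pm} with $t=0$,
$\sigma=0$ and $|\rho|\le\rho_0$. Define $V$ by
$2(\min n)\sinh V=\rho_0$. Testing eq.~(\ref{eq:gauss}) with
$u=\max(\pm\phi-V,0)$ gives $|\phi|\le V$, and so
$|q|\le\rho_0e^{|s|}$. On this window Result 2 with $\lambda=0$ gives joint
convexity when $\epsilon''\le0$ and
$f''\ge s^2(\rho_0^2e^{2|s|}+4n^2)^{1/2}$. This last condition, unlike
eq.~(\ref{eq:main}), becomes more severe as the charge grows.

Could some quite different choice of variables do much better than
eq.~(\ref{eq:main})? No convex formulation can have the same equilibria
as $\FF$ once one of them is not a global minimum. Take the box of length
$\pi/k$ with a uniform $\rho\ge0$ and $\sigma=0$. The chemical potential,
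which does not affect $f''$, can be chosen so that any given constant
$\Psi$ in $(0,1)$ is an equilibrium, with $\D=0$ and $q=-\rho$. Vary it by
$\delta\Psi=\cos kx$ and $\delta\D=\alpha\sin(kx)\,\mathbf e_x$, and
minimise over $\alpha$. By eqs.~(\ref{eq:Upp}) and (\ref{eq:Wpp}) the
second variation is half the volume times
\begin{equation}
 \Gamma(k)=f''+\kappa k^2-a_+^2c_+-a_-^2c_-
 +\frac{(a_+c_+-a_-c_-)^2}{c_++c_-+\epsilon k^2}.
\end{equation}
At $\rho=0$ this is the inverse structure factor of \cite{kitamura,araki};
a charged network is treated similarly in \cite{okamoto}. If
$\Gamma(k)<0$, the uniform equilibrium is not the minimiser, so there are
at least two equilibria. Now
\begin{equation}
 \lim_{k\to0}\Gamma\big|_{\rho=0}=f''-2s^2n,\qquad
 \lim_{\rho\to\infty}\Gamma=f''+(\kappa-a_-^2\epsilon)k^2 .
\end{equation}
Uniqueness for all containers, positive charges and chemical potentials
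therefore requires $\kappa\ge a_-^2\epsilon(\Psi)$ and $f''\ge2s^2n$.

The first inequality of eq.~(\ref{eq:main}) is thus optimal among all
formulations. For a constant permittivity and $a_+=a_-$, the second is
optimal to within a factor of two. For a constant permittivity and an
antagonistic salt with $s=0$, both are optimal. In that case
$a_-^2\epsilon/\kappa$ is the square of Onuki's asymmetry parameter
$\gamma_{\rm p}$ \cite{araki}. His condition $\gamma_{\rm p}\le1$ was
derived for small fluctuations of a uniform fluid. We see that, when $f''$
has a positive lower bound, it guarantees a unique equilibrium of the
full nonlinear problem for any fixed charges.

\section{Conclusions}

We have characterised the local, isotropic dual functionals of the form
(\ref{eq:F}) that are convex in composition and displacement together in
every container. The test is pointwise and involves one parameter, which
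amounts to shifting the potential by a multiple of the composition. It
shows that the Legendre transform alone does not make the mixture of
\cite{pm} convex. For saturating dipoles and fixed charges of one sign, a
bound on the co-ions does, under the exact conditions (\ref{eq:main}).
This bound leaves the free energy unchanged. With a strict margin the
equilibrium is unique, and the excess energy of any trial state bounds
its error.

The necessity in Results 1--3 refers to all containers and all fixed
charges, so weaker conditions may suffice in a given geometry. We have
not found the exact threshold for uniqueness when $s\ne0$ or $\Lambda\neq0$.
Nor have we decided whether $\FF$ can be convex for arbitrarily large
charges with the usual mixing law and no saturation, a case in which $F$ is
not universally convex on $K_+$ unless $a_-=0$.

\end{document}
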